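# Limiting absorption and the Sommerfeld condition for rough radially monotone media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the limiting absorption principle and a Sommerfeld uniqueness theorem for $-\mu^{-1}\Delta$ at every positive energy and in every dimension $N\ge2$. The coefficient $\mu$ is only measurable, and near infinity it is radially nondecreasing up to integrable errors. No angular regularity is assumed. This extends the theorem of Jäger and Saitō on two media with a piecewise smooth interface. We also show that two further assertions in their paper are false: a power rate in the radiation condition, and continuity of the limiting resolvent in the energy. Our theorem is therefore optimal in both respects.

## 1. Results

Let $N\ge2$, $r=|x|$ and $\theta=x/r\in\mathbb S=S^{N-1}$. Let $\mu$ be measurable with $0<\mu_-\le\mu\le\mu_+$. The operator $H=-\mu^{-1}\Delta$ with domain $H^2(\mathbb R^N)$ is selfadjoint in $L^2(\mu\,dx)$. Put $R(z)=(H-z)^{-1}$.

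The spaces $L^2_\delta$ and $H^j_\delta$ carry the weight $(1+r)^\delta$. With $C_0=\{r<1\}$ and $C_j=\{2^{j-1}\le r<2^j\}$, the Agmon–Hörmander norms are
$$\|f\|_{\mathcal B}=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(C_j)},\qquad \|u\|_*^2=\sup_{R\ge1}\frac1R\int_{r<R}|u|^2dx .$$
We write $u\in\mathcal B_0^*$ if $R^{-1}\int_{r<R}|u|^2dx\to0$. For $\delta>1/2$ we have $L^2_\delta\subset\mathcal B$.

### Previous work

Eidus [E], Saitō [S], Roach–Zhang [RZ] and Zhang [Z] proved limiting absorption and radiation conditions for two media with a cone-like interface, and for perturbations of such media.

Jäger and Saitō [JS] considered $\mu=\mu_\ell$ on $\Omega_\ell$, $\ell=1,2$, with a piecewise smooth interface satisfying $(\mu_2-\mu_1)\,x\cdot n^{(1)}\ge0$. Here $n^{(1)}$ is the outer normal of $\Omega_1$, so the condition says that $\partial_r\mu\ge0$. They treated layered media in [JS2] and uniqueness in [JS3].

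For a general index $n$, Perthame and Vega [PV1] proved uniform resolvent bounds when
$$2\sum_{j\in\mathbb Z}\ \sup_{2^j\le r\le2^{j+1}}\frac{(x\cdot\nabla n)_-}{n}<1. \tag{1}$$
Their Sommerfeld theorem [PV2], which has a stronger integrated form than ours, also requires $n=\lambda+p$ with $|\partial^\alpha p|\le Cr^{-|\alpha|}$ for $|\alpha|\le2$ and $\lambda$ large. Zubeldia [Zu] gave a magnetic version.

Fouassier [F] extended the uniform bounds to graph interfaces and left the radiation condition open. Her interfaces need not satisfy our hypothesis. Graham, Pembery and Spence [GPS] allow monotone $L^\infty$ coefficients that are constant outside a ball. Larsen [L] treats long-range perturbations of a constant background.

### The new theorem

**Hypothesis (H).** There are $r_0\ge1$, a nonincreasing integrable function $W:[r_0,\infty)\to[0,\infty)$ and a real function $m$ such that, on $\{r>r_0\}$,
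$$|\mu-m|\le W(r),\qquad \partial_rm\ge-W(r)\quad\text{in distributions.}$$

This covers the media of [JS] and all measurable radially nondecreasing media. It allows arbitrary changes on a compact set, and short- and long-range perturbations. For indices bounded above and below, it also covers (1) with "$<1$" replaced by "$<\infty$".

For $h>0$ define
$$\mu_h(r,\cdot)=e^{hr^{-2}\Delta_{\mathbb S}}\mu(r,\cdot).$$
This is the average of $\mu$ over distances of order $\sqrt h$ on the sphere of radius $r$.

**Theorem 1.** *Assume* (H). *Let $\delta>1/2$ and $h>0$.*

**(a)** *For compact $K\subset\mathbb C\setminus\{0\}$ and $z\in K\setminus[0,\infty)$,*
$$\sum_{|\alpha|\le2}\|\partial^\alpha R(z)f\|_*\le C\|f\|_{\mathcal B},\qquad C=C(K,N,\mu_\pm,r_0,W).$$
*The operator $H$ is purely absolutely continuous.*

**(b)** *For every $\lambda>0$, $R(z)$ has a limit $R_\pm(\lambda)$ in the operator norm from $L^2_\delta$ to $H^2_{-\delta}$, as $z\to\lambda$ nontangentially with $\pm\operatorname{Im}z>0$. The limit is compact from $L^2_\delta$ to $H^1_{-\delta}$. For every $f\in\mathcal B$, the limit $R_\pm(\lambda)f$ exists in $H^2_{-\delta}$.*

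**(c)** *For $f\in\mathcal B$, $u=R_\pm(\lambda)f$ is the only $H^2_{\rm loc}$ solution of*
$$-\mu^{-1}\Delta u-\lambda u=f,\qquad \nabla u\mp i\sqrt{\lambda\mu_h}\,\theta u\in\mathcal B_0^*. \tag{2}$$

**(d)** *Statement* (c) *also holds with $\mu$ in place of $\mu_h$, provided*
$$\lim_{a\to0}\ \sup_x\int_{|y-x|<1}|\mu(y+a)-\mu(y)|\,dy=0 .$$

**(e)** *If $\partial_r\mu\ge0$ on $\mathbb R^N\setminus\{0\}$, then $\|R(z)f\|_*\le C(N,\mu_\pm)|z|^{-1/2}\|f\|_{\mathcal B}$ for all $z\notin[0,\infty)$.*

The condition in (d) holds, for example, for piecewise constant media whose interfaces have uniformly bounded area in unit balls.

The main new assertions are (b)–(d). The bounds (a) and (e) are close to those of [PV1].

### Optimality

Let $F\ge0$ be continuous on $\mathbb S$ and smooth on $\{F>0\}$. Consider the medium
$$\mu=1\ \text{ where } rF(\theta)<1,\qquad \mu=4\ \text{ where } rF(\theta)>1. \tag{3}$$
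Its interface is a smooth, properly embedded hypersurface diffeomorphic to $\{F>0\}$, and $x\cdot n^{(1)}>0$. When it is connected, Assumption 2.1 of [JS] holds with a single smooth surface.

**Theorem 2.**

**(A)** *Let $0<\varepsilon(R)\to0$ as $R\to\infty$. There are a medium* (3) *with connected interface and $f\in\bigcap_{\delta<3/2}L^2_\delta$ such that $u=R_+(1)f$ satisfies*
$$\limsup_{R\to\infty}\frac1{\varepsilon(R)R}\int_{r<R}|\partial_ru-i\sqrt\mu\,u|^2dx=\infty .$$
*The same holds with $\mu_h$ in place of $\mu$.*

**(B)** *There are a medium* (3), *with connected interface if $N\ge3$, and $f,\varphi\in C_c^\infty$, such that $\lambda\mapsto\int\varphi\,R_+(\lambda)f\,dx$ is discontinuous at $\lambda=1$.*

With $\varepsilon(R)=1/\log R$, part (A) contradicts the $L^2_{\delta-1}$ radiation estimate in [JS, Theorems 4.1, 6.1, 7.7(iv)], for every $\delta\in(1/2,1]$. Part (B) contradicts [JS, Theorem 6.5(i)]. It also shows that "nontangentially" cannot be removed from Theorem 1(b).

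The error in [JS] is that identity (3.7) omits interface terms, among them
$$\sum_\ell\int_{\partial\Omega_\ell}\varphi\Big(\tfrac12|\nabla u|^2\,\theta\cdot n-\operatorname{Re}\,\partial_nu\,\overline{\partial_ru}\Big)dS .$$
These cancel for continuous $\varphi$, but §4 of that paper takes $\varphi=\xi(r)/\sqrt\mu$. We use no result of [JS].

## 2. Uniqueness and uniform bounds

Note that $rW(r)\to0$. Enlarging $W$ and $r_0$, we may assume $W\ge r^{-2}$ and $\mu_-/2\le m\le2\mu_+$. Choose the representative of $m$ for which $m+\int_{r_0}^rW$ is nondecreasing and right-continuous in $r$.

Mollifying $m$ over $(r,r+\epsilon)$ gives functions $m^\epsilon$ that are smooth in $r$. They satisfy $\partial_rm^\epsilon\ge-W$ and converge boundedly and pointwise to $m$.

From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb S)$, and the product is linear in its first argument. Primes denote $r$-derivatives. For $\lambda>0$ put
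$$T=-r^{-2}\Delta_{\mathbb S},\qquad A=\lambda m-T,\qquad c_N=\tfrac14(N-1)(N-3).$$
Suppose $u\in H^2_{\rm loc}$ solves $-\mu^{-1}\Delta u-zu=f$, with $z$ in a bounded set. Then $v=r^{(N-1)/2}u$ and $g=r^{(N-1)/2}\mu f$ satisfy $v''-Tv+(z\mu-c_Nr^{-2})v=-g$. Hence, for $r>r_0$,
$$v''+Av=p-(z-\lambda)mv,\qquad \|p\|\le\|g\|+CW\|v\|. \tag{4}$$

If $R^{-1}\int_{r_0}^R\|w\|^2dr\le X^2$ for all $R$, dyadic summation gives
$$\int_R^\infty W\|w\|^2dr\le\omega(R)X^2,\qquad\int_R^\infty\|g\|\|w\|\,dr\le C\|1_{r>R}f\|_{\mathcal B}X, \tag{5}$$
where $\omega(R)\downarrow0$ depends only on $W$.

Define
$$e=\|v\|^2+\|v'\|^2,\qquad t=\|T^{1/2}v\|^2,\qquad E=\|v'\|^2+\lambda\langle mv,v\rangle-t.$$
Then $ce\le E+t\le Ce$. In distributions,
$$E'\ge\frac2rt-\lambda W\|v\|^2+2\operatorname{Re}\langle v''+Av,v'\rangle. \tag{6}$$
To see this, differentiate with $m^\epsilon$ in place of $m$ and let $\epsilon\to0$.

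**Lemma 3.** *If $\lambda>0$ and $u\in H^2_{\rm loc}\cap\mathcal B_0^*$ solves $-\Delta u=\lambda\mu u$, then $u=0$.*

*Proof.* We adapt Kato's method [K]. By Caccioppoli's inequality $\nabla u\in\mathcal B_0^*$, so $R^{-1}\int_{r_0}^R|E|\,dr\to0$. For large $r$, (4) and (6) give
$$E'\ge \frac2rt-C_1W(E+t)\ge-C_1WE .$$
Since $W$ is integrable, a positive value of $E$ at a large radius would keep $E$ above a positive constant from then on. Thus $E\le0$ for large $r$.

Put $w=r^\ell v$, so that $w''+Aw+\ell(\ell+1)r^{-2}w=2\ell r^{-1}w'+r^\ell p$. Define
$$\begin{aligned}E_\ell&=\|w'\|^2+\langle Aw,w\rangle+\Big(\frac{\ell(\ell+1)}{r^2}-\frac1r\Big)\|w\|^2\\&=r^{2\ell}\Big[E+\frac\ell r(\|v\|^2)'+\Big(\frac{\ell(2\ell+1)}{r^2}-\frac1r\Big)\|v\|^2\Big].\end{aligned}$$
Since $r^2T$ does not depend on $r$,
$$r^{-1}(r^2E_\ell)'\ge(2+4\ell)\|w'\|^2+(\lambda\mu_--\lambda rW-r^{-1})\|w\|^2-(2+CrW)\|w\|\|w'\|.$$
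The right side is nonnegative for $r\ge r_1$ and all large $\ell$, with $r_1$ independent of $\ell$.

Suppose $v(r_2)\ne0$ for some $r_2>r_1$. Then $E_\ell(r_2)>0$ for a large $\ell$, and so $E_\ell>0$ on $[r_2,\infty)$. As $E\le0$, this forces $(\|v\|^2)'>0$ for all large $r$, contradicting $u\in\mathcal B_0^*$.

So $u$ vanishes outside a ball. By unique continuation [RS, §XIII.13], an $H^2_{\rm loc}(\mathbb R^N)$ function with $|\Delta u|\le C|u|$ that vanishes on a nonempty open set is zero. ∎

**Proof of Theorem 1(a).** By conjugation and the spectral theorem, it suffices to take $z=\lambda+i\eta$ with $\lambda$ in a compact subset of $(0,\infty)$ and $0<\eta\le1$.

Let $u=R(z)f$ and $X=\|u\|_*+\|\nabla u\|_*$. Testing the equation with $\bar u$ and taking imaginary and real parts gives
$$\eta\|u\|_{H^1}^2\le C\|f\|_{\mathcal B}X. \tag{7}$$
The function $E$ is integrable. Integrating (6) to infinity and using (4), (5) and (7), we get
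$$ce(r)-t(r)+2\int_r^\infty t(s)\frac{ds}s\le C\big(\omega(r)X^2+\|f\|_{\mathcal B}X\big). \tag{8}$$

Averaging (8) over $[R,R+1]$ gives
$$2\int_{R+1}^\infty t\,\frac{ds}s\le\int_R^{R+1}t\,ds+C\big(\omega(R)X^2+\|f\|_{\mathcal B}X\big).$$
This bounds $L^{-1}\int_{R+1}^Lt\,dr$ for every $L$. Then (8) bounds $L^{-1}\int_{R+1}^Le\,dr$. Fix $R$ so large that the term $\omega(R)X^2$ can be absorbed. We obtain
$$X^2+\int_{r_0}^\infty t\,\frac{dr}r\le C\big(\|f\|_{\mathcal B}^2+\|u\|^2_{H^1(r<R+1)}\big). \tag{9}$$

Suppose the bound $X\le C\|f\|_{\mathcal B}$ fails. Then there are media $\mu_n$ with the same data in (H), and solutions $u_n$ with $X_n=1$ and $\|f_n\|_{\mathcal B}\to0$. Along a subsequence, $z_n\to z$ and $u_n\to u$ in $H^1_{\rm loc}$, while $\mu_n$ and $m_n$ converge weak\*. The limiting medium satisfies (H).

By (9), $u\ne0$, so $z$ is real by (7). The limit solves the homogeneous equation. By Fatou's lemma it satisfies (8) almost everywhere, with right side $C\omega(r)$. Hence $\int t\,dr/r<\infty$, and the means of $t$ and of $e$ tend to zero. This contradicts Lemma 3.

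Elliptic estimates on unit balls now bound the second derivatives. We have also proved
$$\eta\|u\|_{H^1}^2+\int_{r_0}^\infty t\,\frac{dr}r\le C\|f\|_{\mathcal B}^2. \tag{10}$$
Stone's formula gives absolute continuity on $(0,\infty)$. Finally, $H\ge0$ and $\ker H=0$. ∎

## 3. Nontangential limits are outgoing

**Proposition 4.** *Let $z_n\to\lambda>0$ with $\operatorname{Im}z_n\ge c|z_n-\lambda|>0$. Let $f_n$ be bounded in $\mathcal B$, with $f_n\rightharpoonup f$ in $L^2$ and $\sup_n\|1_{r>R}f_n\|_{\mathcal B}\to0$ as $R\to\infty$. If $u_n=R(z_n)f_n\rightharpoonup u$ in $H^2_{\rm loc}$, then $u$ satisfies* (2) *with the upper sign.*

*Proof.* The differential equation passes to the limit. Write $z_n=\lambda(1+\epsilon_n\sigma_n)$ with $\epsilon_n>0$ and $|\sigma_n|=1$. We may assume $\sigma_n\to\sigma$, where $\operatorname{Im}\sigma>0$. By (4) and (10),
$$\begin{gathered}v''+Av=p,\qquad v_n''+Av_n=p_n-\epsilon_n\sigma_n\lambda mv_n,\\ \epsilon_n\int_{r_0}^\infty(e_n+t_n)\,dr\le C.\end{gathered} \tag{11}$$
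The last bound is where nontangential approach is used.

For $L^2(\mathbb S)$-valued functions put
$$[x]^2=\limsup_{R\to\infty}\frac1R\int_{r_0}^R\|x\|^2dr,$$
and write $x\sim y$ if $[x-y]=0$. If $\int\|x\|^2dr/r<\infty$, then $x\sim0$.

By Theorem 1(a) and (10), the quantities $[v]$, $[v']$ and $[T^{1/2}v']$ are finite, and $T^{1/2}v\sim0$. With $\kappa=\sqrt{\lambda\mu_h}$, it remains to show that $v'\sim i\kappa v$.

**Step 1: a family of monotonicity formulas.** Let $\zeta>\Lambda=2\lambda\mu_+$, and let $G=(\zeta-A(r))^{-1}$, acting on $L^2(\mathbb S)$. Then
$$\|G\|\le(\zeta-\Lambda)^{-1},\qquad\|T^{1/2}G\|\le(\zeta-\Lambda)^{-1/2},\qquad AG=\zeta G-1 .$$
For $x,y\in H^1_{\rm loc}(dr;L^2(\mathbb S))$, define a distribution on $(r_0,\infty)$ by
$$D(x,y)=\langle Gx,y\rangle'-\langle Gx',y\rangle-\langle Gx,y'\rangle+\lambda W\langle Gx,Gy\rangle .$$
If $m$ is smooth in $r$, then $G'=G(\lambda m'+2T/r)G$. Therefore
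$$D(x,x)\ge\frac2r\|T^{1/2}Gx\|^2. \tag{12}$$
For general $m$, let $G^\epsilon$ be the resolvent built from $m^\epsilon$. The identity $G^\epsilon-G=\lambda G^\epsilon(m^\epsilon-m)G$ shows that $G^\epsilon$ and $T^{1/2}G^\epsilon$ converge strongly and boundedly. So (12) persists.

Thus $D$ is a nonnegative Hermitian form with values in measures. For every interval $Q$,
$$|D(x,y)|(Q)^2\le D(x,x)(Q)\,D(y,y)(Q). \tag{13}$$

Introduce
$$\mathcal E(x,y)=\langle Gx',y'\rangle+\langle AGx,y\rangle,\qquad\mathcal J(x,y)=\langle Gx',y\rangle-\langle Gx,y'\rangle .$$
For $x=v$ or $x=v_n$, the relation $AG=\zeta G-1$ gives
$$\mathcal E(x,x)'=D(x',x')+\zeta D(x,x)+2\operatorname{Re}\langle G(x''+Ax),x'\rangle+O\big(W(\|x\|^2+\|x'\|^2)\big).$$
By (5) and (11), the last two terms are bounded in $L^1(dr)$, uniformly in $n$. By Theorem 1(a), $|\mathcal E(x,x)|$ is uniformly bounded at $r_0$ and has uniformly bounded lower limit at infinity. Hence
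$$D(x,x)\big((r_0,\infty)\big)\le C_\zeta\qquad\text{for }x\in\{v,v',v_n,v_n'\}. \tag{14}$$
In particular, (12) gives
$$T^{1/2}Gv\sim0,\qquad T^{1/2}Gv'\sim0. \tag{15}$$

**Step 2: replacing $A$ by $\kappa^2$.** We claim that for $x\in\{v,v'\}$,
$$Gx\sim(\zeta-\kappa^2)^{-1}x,\qquad AGx\sim\kappa^2(\zeta-\kappa^2)^{-1}x. \tag{16}$$

The operator $M=e^{-hT}$ has a symmetric nonnegative kernel, and $M1=1$. For a bounded function $b$, the Cauchy–Schwarz inequality gives
$$\begin{aligned}\|M(bw)-(Mb)w\|^2&\le\|b\|_\infty^2\iint M(\theta,\theta')|w(\theta')-w(\theta)|^2d\theta\,d\theta'\\&=2\|b\|_\infty^2\langle(1-M)w,w\rangle\le2h\|b\|_\infty^2\|T^{1/2}w\|^2.\end{aligned} \tag{17}$$
Also $\|(1-M)w\|+\|MTw\|\le C_h\|T^{1/2}w\|$, and $\lambda Mm=\kappa^2+O(W)$.

Apply $M$ to the identity $x=(\zeta-\lambda m+T)Gx$. These facts and (15) give
$$Mx\sim(\zeta-\kappa^2)Gx.$$
Next, $(1-M)\zeta Gx\sim0$ for every $\zeta$, and for large $\zeta$
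$$[\zeta Gx-x]=[AGx]\le C\zeta^{-1/2}\big([x]+[T^{1/2}x]\big).$$
Letting $\zeta\to\infty$ shows that $Mx\sim x$. This proves (16).

**Step 3: correlations at the absorption scale.** The function $\kappa$ takes values in $I=[\sqrt{\lambda\mu_-},\sqrt{\lambda\mu_+}]$. Along a subsequence there are complex Radon measures $\nu_{jl}$, $j,l\in\{0,1\}$, on $[0,\infty)\times I$ such that
$$\int\Phi(\tau,k)\,d\nu_{jl}=\lim_n\epsilon_n\int_{r_0}^\infty\langle\Phi(\epsilon_nr,\kappa)\,\partial_r^jv_n,\partial_r^lv\rangle\,dr\qquad(\Phi\in C_c).$$
Indeed, (11) and Cauchy–Schwarz bound the mass in $\{\tau\le L\}$ by $C\sqrt L$, uniformly in $n$. In particular
$$|\nu_{jl}|([0,L]\times I)\le C\sqrt L\qquad(L\ge1). \tag{18}$$
The same argument shows that
$$y\sim0\quad\Longrightarrow\quad\epsilon_n\int_{r_0}^{L/\epsilon_n}(e_n+t_n)^{1/2}\|y\|\,dr\to0. \tag{19}$$
So (15) and (16) may be used inside these limits.

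Let $\chi\in C_c^1([0,\infty))$ and $\phi(k)=(\zeta-k^2)^{-1}$. As $\zeta$ varies, these $\phi$ span a dense subspace of $C(I)$, because expansion at $\zeta=\infty$ produces all powers of $k^2$.

By (5), (13) and (14), the following identities hold up to measures of uniformly bounded mass:
$$\langle Gv_n,v\rangle'=\langle Gv_n',v\rangle+\langle Gv_n,v'\rangle,\qquad\langle Gv_n,v'\rangle'=\langle Gv_n',v'\rangle-\langle AGv_n,v\rangle.$$
Multiply by $\epsilon_n\chi(\epsilon_nr)$ and integrate. After integration by parts the left sides are $O(\epsilon_n)$, and so are the errors. By (16) and density,
$$\nu_{10}=-\nu_{01},\qquad\nu_{11}=k^2\nu_{00}. \tag{20}$$

**Step 4: a transport equation.** From (11),
$$\begin{aligned}\mathcal E(v_n,v)'&=-\epsilon_n\sigma_n\langle\lambda mv_n,Gv'\rangle+\rho_n,\\ \mathcal J(v_n,v)'&=-\epsilon_n\sigma_n\langle\lambda mv_n,Gv\rangle+\tilde\rho_n.\end{aligned} \tag{21}$$
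The remainders consist of terms $D(\partial_r^jv_n,\partial_r^lv)$ and terms controlled by (5). Their masses on $(R,\infty)$ tend to zero as $R\to\infty$, *uniformly in $n$*. For the $D$ terms this follows from (13) and (14): one factor is uniformly bounded, and the other is the tail of a fixed finite measure.

For $y\in\{v,v'\}$ we have
$$\langle\lambda mv_n,Gy\rangle=\langle v_n,AGy\rangle+\langle T^{1/2}v_n,T^{1/2}Gy\rangle.$$
The last term contributes nothing in the limit, by (15) and (19).

Integrate (21) against $\chi(\epsilon_nr)$ over $(R,\infty)$. Let $n\to\infty$, using convergence of the traces at $R$, and then let $R\to\infty$. Taking $\chi(0)=1$ first, we see that $\mathcal E(v,v)$ and $\mathcal J(v,v)$ have limits at infinity. Call them $\mathbf E(\phi)$ and $\mathbf J(\phi)$. With (20) we obtain, for every $\chi$,
$$\begin{aligned}-\chi(0)\mathbf E(\phi)&=\int\phi\,k^2(2\chi'\,d\nu_{00}-\sigma\chi\,d\nu_{01}),\\ -\chi(0)\mathbf J(\phi)&=-\int\phi\,(2\chi'\,d\nu_{01}+\sigma\chi k^2\,d\nu_{00}).\end{aligned} \tag{22}$$

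By (16), these limits equal
$$\begin{aligned}\mathbf E(\phi)&=\lim_{R\to\infty}\frac1R\int_{r_0}^R\big(\langle\phi(\kappa)v',v'\rangle+\langle\kappa^2\phi(\kappa)v,v\rangle\big)dr,\\ \mathbf J(\phi)&=\lim_{R\to\infty}\frac1R\int_{r_0}^R\big(\langle\phi(\kappa)v',v\rangle-\langle\phi(\kappa)v,v'\rangle\big)dr.\end{aligned}$$
The averages are bounded by $C\|\phi\|_\infty$. By density, the limits exist and (22) holds for every $\phi\in C(I)$.

Put $\mathbf P(\phi)=\mathbf E(\phi)+i\mathbf J(k\phi)$ and $\nu=k^2\nu_{00}-ik\nu_{01}$. Then $\mathbf P(1)=[v'-i\kappa v]^2$, and (22) gives
$$-\chi(0)\mathbf P(\phi)=\int\phi\,(2\chi'-i\sigma k\chi)\,d\nu .$$
Fix $\chi_0\in C_c^1([0,1))$ with $\chi_0(0)=1$. Take $\chi=\tau^j\chi_0(\tau/L)$ and $\phi=(i\sigma k/2)^j/j!$, and sum over $j\ge0$. The result is
$$-\mathbf P(1)=\frac2L\int\chi_0'(\tau/L)\,e^{i\sigma k\tau/2}\,d\nu .$$
Since $|e^{i\sigma k\tau/2}|\le1$, the right side is $O(L^{-1/2})$ by (18). Hence $\mathbf P(1)=0$. ∎

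## 4. Completion of the proof of Theorem 1

We treat the upper sign. The lower sign follows by conjugation.

**Proof of (b) and (c).** Let $w$ be the difference of two solutions of (2). Green's formula gives $\operatorname{Im}\int_{r=R}\bar w\,\partial_rw\,dS=0$. Therefore
$$\sqrt{\lambda\mu_-}\,\|w\|_{L^2(r=R)}\le\|\partial_rw-i\kappa w\|_{L^2(r=R)} .$$
So $w\in\mathcal B_0^*$, and $w=0$ by Lemma 3. This argument also applies with $\kappa=\sqrt{\lambda\mu}$.

Let $z_n$ and $f_n$ be as in Proposition 4. By (a), that proposition and uniqueness, $R(z_n)f_n$ converges in $L^2_{\rm loc}$ to the solution of (2). Call this solution $R_+(\lambda)f$. It obeys the bound in (a) and does not depend on $h$.

The bound in (a) upgrades the convergence to $L^2_{-\delta}$. If $f_n=f$, the equation and the elliptic estimate
$$\|w\|_{H^2_{-\delta}}\le C\big(\|\Delta w\|_{L^2_{-\delta}}+\|w\|_{L^2_{-\delta}}\big) \tag{23}$$
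give convergence in $H^2_{-\delta}$. The bound in (a) and Rellich's compactness theorem show that $R_+(\lambda):L^2_\delta\to H^1_{-\delta}$ is compact.

For norm convergence, take any bounded sequence $f_n$ in $L^2_\delta$, and pass to a subsequence with $f_n\rightharpoonup f$. Its $\mathcal B$-tails are uniformly small. Thus both $R(z_n)f_n$ and $R_+(\lambda)f_n$ tend to $R_+(\lambda)f$ in $L^2_{-\delta}$. The Laplacian of their difference is
$$-\mu\big(z_nR(z_n)f_n-\lambda R_+(\lambda)f_n\big),$$
which tends to zero in $L^2_{-\delta}$. By (23) the difference tends to zero in $H^2_{-\delta}$. This proves norm convergence. ∎

**Proof of (d).** Since (2) holds for every $h$, it suffices to show that $[(\mu_h-\mu)v]\to0$ as $h\to0$.

Given $\varepsilon>0$, mollification gives $\mu=b_1+b_2$. Here $b_1$ is Lipschitz, and $b_2$ is bounded with $L^{N+1}$ norm at most $\varepsilon$ on each unit ball. The Hölder and Sobolev inequalities give $[b_2v]\le C\varepsilon$. By (17), $(Mb_2)v\sim M(b_2v)$, so $[(Mb_2)v]\le C\varepsilon$ as well.

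The coordinate functions on $\mathbb S$ are eigenfunctions of $-\Delta_{\mathbb S}$ with eigenvalue $N-1$. Hence
$$\int M(\theta,\theta')|r\theta-r\theta'|^2d\theta'=2r^2\big(1-e^{-(N-1)h/r^2}\big)\le2(N-1)h.$$
So $|Mb_1-b_1|\le C\sqrt h\,\|\nabla b_1\|_\infty$. Let $h\to0$ and then $\varepsilon\to0$. ∎

**Proof of (e).** Let $\dot{\mathcal B}$ and $\dot{\mathcal B}^*$ be the homogeneous spaces, defined using all dyadic annuli and all $R>0$. It suffices to prove the bound between these spaces. The class of media is invariant under dilation, so scaling reduces us to $|z|=1$.

For $R\le1$, the Hölder and Sobolev inequalities give $\int_{r<R}|u|^2\le CR\|u\|^2_{H^1(r<1)}$. Thus
$$\|u\|_{\dot{\mathcal B}^*}\le C(\|u\|_*+\|\nabla u\|_*).$$
Put $f_0=1_{r<1}f$ and $w=(1-\Delta)^{-1}(\mu f_0)$. By duality, $\|w\|_{H^1}\le C\|f\|_{\dot{\mathcal B}}$.

Let $\chi\in C_c^\infty$ equal $1$ on the unit ball. Then $(H-z)(\chi w)=f_0+f_1$ with $\|f_1\|_{\mathcal B}\le C\|w\|_{H^1}$. Now apply (a) to the last term of
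$$R(z)f=\chi w+R(z)(f-f_0-f_1).\qquad∎$$

## 5. Proof of Theorem 2

Let $\vartheta\in[0,\pi]$ be the polar angle on $\mathbb S$. We work with $v=r^{(N-1)/2}u$, and transfer the $\mathcal B$-norm by the same factor. Put
$$\mathcal L_kv=v''-Tv+(k^2\mu-c_Nr^{-2})v .$$
Call $v$ *outgoing* if $u$ satisfies the radiation condition in (2) with the upper sign and $\lambda=k^2$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

The one-dimensional equation with a jump of $\mu$ from $1$ to $4$ at $r=S$ has the $C^1$ solution
$$e_{k,S}(r)=\begin{cases}e^{ikr}-\frac13e^{2ikS}e^{-ikr},&r\le S,\\ \frac23e^{-ikS}e^{2ikr},&r\ge S.\end{cases}$$
Suppose $a\in C^\infty(\mathbb S)$ and $F=1/S$ near $\operatorname{supp}a$. Then $|\mathcal L_k(ae_{k,S})|\le C\|a\|_{C^2}r^{-2}$. Moreover $\chi ae_{k,S}$ is outgoing, since $\mu_h\to4$ uniformly on $\operatorname{supp}a$ as $r\to\infty$.

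### 5.1. Proof of (A)

Choose nonzero $a_j\in C_c^\infty(U_j)$, where $U_j=\{\frac1{2j+1}<\vartheta<\frac1{2j}\}$, such that $\sum\|a_j\|_{C^2}<\infty$. Let $S_j\uparrow\infty$. Take $F$ nondecreasing in $\vartheta$, smooth and positive for $\vartheta>0$, constant near $\pi$, and equal to $1/S_j$ on $U_j$.

The function $v=\chi(r)\sum_ja_je_{1,S_j}$ is outgoing, because the series and its gradient converge uniformly. It satisfies $\mathcal L_1v=O(r^{-2})$. By Theorem 1(c), $u=R_+(1)f$ for some $f\in\bigcap_{\delta<3/2}L^2_\delta$.

On $\{2<r<S_j,\ \theta\in U_j\}$ we have $\mu=1$ and $|v'-iv|=\frac23|a_j|$. So, for sufficiently large $S_j$,
$$\frac1{S_j}\int_{r<S_j}|\partial_ru-i\sqrt\mu\,u|^2dx\ge\tfrac13\|a_j\|^2\ge j\,\varepsilon(S_j).$$
The same holds for $\mu_h$. Indeed, $\mu_h-1$ is small on $\operatorname{supp}a_j$ for large $r<S_j$, regardless of the medium outside $U_j$. ∎

### 5.2. Separating two nearby frequencies

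To prove (B), we construct a beam at frequency $1$ that escapes to infinity. At frequencies $k^{(n)}\to1$, the same beam is diverted onto distant partial mirrors.

Until the last step, all functions depend only on $r$ and $\vartheta$. A *profile* is a function of $\vartheta$ in $C_c^\infty((1,2))$.

Fix an integer $J\ge1$, and put $k_0=1$ and $k_1=3J/(3J+1)$. Let $a_0,a_1$ be profiles supported in an open set $V\subset(1,2)$, and let $\varepsilon,R_*>0$. A *transition* for these data consists of

- radii $R'>R>R_*$ and a function $F\in C_c^\infty(V)$ with $0\le F\le1/R$;
- profiles $b_0,b_1$ supported in $V\setminus\operatorname{supp}F$, with $\big|\|b_j\|-\|a_j\|\big|\le\varepsilon$;
- functions $w_0,w_1\in H^2_{\rm loc}(r>0)$ that vanish for $\vartheta\notin V$.

We require that, in the medium (3) defined by $F$,
$$w_j=a_je^{ik_jr}\ \ (r\le R),\qquad w_j=b_je^{ik_jr}\ \ (r\ge R'),\qquad\|1_{r>R}\mathcal L_{k_j}w_j\|_{\mathcal B}\le\varepsilon .$$
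Transitions can be concatenated, replacing $V$ by $V\setminus\operatorname{supp}F$ and $R_*$ by $R'$. The functions $F$ add, and so do the errors.

**Lemma 5.** *For any data there is a transition with $\int_{\mathbb S}|b_0b_1|\le0.9\int_{\mathbb S}|a_0a_1|+\varepsilon$.*

*Proof.* We use the Talbot effect (see [O]) between thin walls.

*The model.* On $\mathbb R/2\pi\mathbb Z$ let $\mathcal U(\tau)=e^{i\tau\partial_y^2}$ and $s(y)=\operatorname{sgn}\sin y$. Treat each pair $(k,a)=(k_j,a_j)$ separately, and put $q=2\pi J/k$.

For $j=0$ we have $\mathcal U(q)=1$. For $j=1$,
$$\mathcal U(q)=\mathcal U(2\pi/3)=\varpi+(1-\varpi)P,\qquad\varpi=e^{-2\pi i/3},$$
where $P$ averages over the three shifts by multiples of $2\pi/3$. Since $Ps=s(3y)/3$, the function $|\mathcal U(2\pi/3)s|^2$ takes the values $\frac13,\frac73,\frac13$ on the three thirds of $(0,\pi)$. The mean of $|\mathcal U(2\pi/3)s|$ is therefore $(2+\sqrt7)/(3\sqrt3)<0.9$.

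Let $\varepsilon'>0$ be small. Choose a smooth odd function $s_0$ with $s_0(y+\pi)=-s_0(y)$ and $\|s_0-s\|_{L^2}\le\varepsilon'$, which vanishes near $\pi\mathbb Z$ and equals $1$ near $2\pi/3$. The formula for $\mathcal U(q)$ shows that $s_1=\mathcal U(q)s_0$ also vanishes near $\pi\mathbb Z$. Define
$$\psi(\tau)=\begin{cases}1+\chi_0(\tau)\,\mathcal U(q\tau)(ss_0-1),&-1\le\tau\le0,\\ s\,\phi(\tau),&0\le\tau\le1,\end{cases}$$
where
$$\phi(\tau)=s_1+\chi_1(\tau)\big(\mathcal U(q\tau)s_0-s_1\big).$$
The smooth cutoff $\chi_0$ is $0$ near $-1$ and $1$ near $0$. The smooth cutoff $\chi_1$ is $1$ on $[0,1-2d]$ and $0$ on $[1-d,1]$, with $|\chi_1'|\le C/d$.

The function $\psi$ is $\pi$-periodic in $y$. All its $\tau$-derivatives match at $\tau=0$, because $s_0$ vanishes near $\pi\mathbb Z$.

Put $\rho=(i\partial_\tau+q\partial_y^2)\psi$, computed off $\pi\mathbb Z$. For $\tau<0$ its $L^2$ norm is $O(\varepsilon')$. It vanishes for $0<\tau<1-2d$, and it is bounded independently of $d$ for $\tau>1-2d$. Fix $d$ so small that $\|\rho\|_{L^2(d\tau\,dy)}\le C\varepsilon'$.

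Let $c(\tau)=\phi_y(\tau,0)$ for $\tau\ge0$ and $c(\tau)=0$ for $\tau\le0$. This function is smooth and vanishes for $\tau\ge1-d$. Since $\phi$ is odd, for $\tau\ge0$ the function $\psi-c|y|$ is $C^2$ and $O(|y|^3)$ near $y=0$.

*The walls.* For large $R$ put
$$\tau=1-\frac{2R}r,\qquad\ell=\sqrt{8\pi JR},\qquad y=\ell\vartheta,\qquad R'=\frac{2R}d.$$
Fix $\alpha>0$ so small that $K=\sqrt3\,k\alpha r/R\le1$ for $r\le R'$ and both values of $k$. Put
$$y_0=\alpha\ell/R=O(R^{-1/2}),\qquad Y=\operatorname{dist}(y,\pi\mathbb Z)/y_0 .$$
Set $\mu=4$ on the walls $\{r>2R,\ Y<1\}$, keeping only the walls that meet the supports of $a_0$ or $a_1$. For large $R$ these lie over $V$.

Define
$$\Theta=-Y-\frac{\cos KY}{K\sin K}\qquad(Y\le1),$$
and extend $\Theta$ as a constant in $Y$ for $Y\ge1$. On $|y|<\pi/2$, the function $Y+\Theta$ is $C^{1,1}$ in $y$. It is annihilated by
$$\ell^2r^{-2}\partial_y^2+3k^2\,1_{Y<1}=\Big(\frac R{\alpha r}\Big)^2\big(\partial_Y^2+K^21_{Y<1}\big).$$

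For $r\ge R$ put
$$w=e^{ikr}a\,\Xi,\qquad\Xi=\psi+y_0c(\tau)\Theta,$$
where the last term is zero for $r\ge R'$. For $\tau\ge0$ and $|y|<\pi/2$ we have
$$\Xi=(\psi-c|y|)+y_0c\,(Y+\Theta).$$
Thus $\Xi$ is $C^{1,1}$. With constants independent of $R$, and almost everywhere,
$$\begin{gathered}\Xi,\ \Xi_y=O(1),\qquad\Xi_r=2Rr^{-2}\psi_\tau+O(R^{1/2}r^{-2}),\qquad\Xi_{rr}=O(r^{-2}),\\ \ell^2r^{-2}\Xi_{yy}+k^2(\mu-1)\Xi=\ell^2r^{-2}\psi_{yy}+O(y_0^3)1_{r<R'}\quad\text{on }\operatorname{supp}a .\end{gathered}$$
Consequently
$$\mathcal L_kw=4kRr^{-2}e^{ikr}a\,\rho+O(R^{1/2}r^{-2}).$$
On $r>R$, the second term has $\mathcal B$-norm $O(R^{-1/2})$. For the first term, use $d\tau=2Rr^{-2}dr$. The shell $r\approx2^lR$ then contributes at most $C\|a\|_\infty2^{-l/2}\|\rho\|_{L^2}$. The total is below $\varepsilon/2$ if $\varepsilon'$ is small and $R$ is large.

*The output.* We have $b=a\,(ss_1)(\ell\vartheta)$, which vanishes near the walls for large $R$. By periodic averaging, as $R\to\infty$,
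$$\|b_j\|^2\to\|a_j\|^2\operatorname{mean}|s_0|^2,\qquad\int|b_0b_1|\to\operatorname{mean}|s_0\,\mathcal U(2\pi/3)s_0|\int|a_0a_1| .$$
For small $\varepsilon'$ this gives the required inequalities.

Finally, the walls correspond to a step function $F$. Replace it by a smaller nonnegative smooth function that differs from it on a set of sufficiently small measure. The $w_j$ are bounded and vanish in the walls for $r\ge R'$. So this changes $\mathcal L_{k_j}w_j$ arbitrarily little in $\mathcal B$. ∎

**Lemma 6.** *For any data there is a transition in which $b_0$ and $b_1$ have disjoint supports, and $b_1=\sum_i\gamma_ip_i$. Here the sum is finite, $|\gamma_i|=1$, and the $p_i$ are real profiles with disjoint supports.*

*Proof.* Let $\varepsilon'>0$ be small. Concatenate finitely many transitions from Lemma 5, with total error at most $\varepsilon'$, so that $\int|b_0b_1|\le\varepsilon'^2$. Then
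$$\|b_01_{|b_0|\le|b_1|}\|\le\varepsilon',\qquad\|b_11_{|b_1|\le|b_0|}\|\le\varepsilon'.$$
So there are profiles $\tilde b_j$ with $\|\tilde b_j-b_j\|\le2\varepsilon'$, supported in the disjoint open sets $\{|b_0|>|b_1|\}$ and $\{|b_1|>|b_0|\}$ respectively. Taking $\tilde b_1$ to be a smoothed step function gives it the required form.

Pass from $b_j$ to $\tilde b_j$ by the function $e^{ik_jr}\big(b_j+\chi(r/L)(\tilde b_j-b_j)\big)$, with $L$ large. This adds at most $C\varepsilon'+O(1/L)$ to the error. ∎

### 5.3. Proof of (B)

Start with $F=0$, $V_0=(1,2)$ and $\Psi_0=\chi(r)a^{(0)}e^{ir}$, where $a^{(0)}$ is a profile of norm $2$.

Before stage $n\ge1$ we have a smooth $F$, an open set $V_{n-1}$ disjoint from its support, and a function $\Psi_{n-1}$. For large $r$, $\Psi_{n-1}=a^{(n-1)}e^{ir}$ with $a^{(n-1)}$ supported in $V_{n-1}$. Put $g_{n-1}=\mathcal L_1\Psi_{n-1}\in\mathcal B$.

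*Splitting.* Choose $J\ge n$ so large that $k^{(n)}=3J/(3J+1)$ satisfies
$$\big\|\mathcal L_{k^{(n)}}\big(e^{i(k^{(n)}-1)r}\Psi_{n-1}\big)-g_{n-1}\big\|_{\mathcal B}\le2^{-n}. \tag{24}$$
This is possible because, as $J\to\infty$, the difference tends to zero in $L^2_{\rm loc}$ and is uniformly $O(r^{-2})$ at infinity.

Apply Lemma 6 with $a_0=a_1=a^{(n-1)}$, $V=V_{n-1}$ and $\varepsilon=2^{-n}$. Take $R_*\ge n+2$ larger than twice every earlier radius. Take it also so large that both terms in (24) have $\mathcal B$-norm at most $2^{-n}$ on $r>R_*$. Add the new walls to $F$.

Continue $\Psi_{n-1}$ by $w_0$ and call the result $\Psi_n$. Continue $e^{i(k^{(n)}-1)r}\Psi_{n-1}$ by $w_1$ and call the result $\Phi_n$. Put $a^{(n)}=b_0$. Then
$$\|g_n-g_{n-1}\|_{\mathcal B}+\|\mathcal L_{k^{(n)}}\Phi_n-g_{n-1}\|_{\mathcal B}\le C2^{-n},\qquad\|a^{(n)}\|\ge1 .$$

*Reflecting.* Let $\beta_n=(-1)^n/3$. Choose large radii $S_i>R'$ with
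$$-\tfrac13e^{2ik^{(n)}S_i}=\beta_n\bar\gamma_i^{\,2}.$$
Add to $F$ smooth bumps of height $1/S_i$ that equal $1/S_i$ near $\operatorname{supp}p_i$. Take their supports in $V_{n-1}$, disjoint from each other, from the walls and from $\operatorname{supp}b_0$. This does not change $g_n$. Define
$$v_n=\begin{cases}\Phi_n+\beta_n\overline{\Phi_n},&r\le R',\\ \sum_i\gamma_ip_i\,e_{k^{(n)},S_i},&r\ge R'.\end{cases}$$
The two formulas agree for $R'\le r\le\min S_i$. The function $v_n$ is outgoing, and for large $S_i$
$$\|\mathcal L_{k^{(n)}}v_n-g_{n-1}-\beta_n\overline{g_{n-1}}\|_{\mathcal B}\le C2^{-n}.$$
Let $V_n\subset V_{n-1}$ be an open neighbourhood of $\operatorname{supp}b_0$ that is disjoint from $\operatorname{supp}F$. Later stages then change $\mu$ only where $v_n=0$.

*The limit.* The final $F$ is a sum of smooth functions with disjoint supports and heights tending to zero. It is continuous, and smooth where it is positive.

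On bounded sets, $\Psi_n$ eventually equals a fixed function $\Psi$. Also $g_n\to g=\mathcal L_1\Psi$ in $\mathcal B$. We have $\Psi\not\sim0$, since $\|\Psi\|\ge1$ on the interval $[R',2R']$ of each stage. Along even and odd $n$ respectively,
$$v_n\to\Psi\pm\tfrac13\overline\Psi\ \text{ in }L^2_{\rm loc},\qquad\mathcal L_{k^{(n)}}v_n\to g\pm\tfrac13\bar g\ \text{ in }\mathcal B. \tag{25}$$

Suppose that $\int\varphi R_+(\lambda)f\,dx$ were continuous at $\lambda=1$ for all $f,\varphi\in C_c^\infty$. By Theorem 1(a) and density, $R_+(\lambda_n)f_n\to R_+(1)f$ in distributions whenever $\lambda_n\to1$ and $f_n\to f$ in $\mathcal B$.

By Theorem 1(c) and (25), both functions $\Psi\pm\frac13\overline\Psi$ would then be outgoing. So would $\Psi$ and $\overline\Psi$. This gives $\Psi'\sim i\kappa\Psi$ and $\Psi'\sim-i\kappa\Psi$. Hence $\Psi\sim0$, a contradiction.

*A connected interface for $N\ge3$.* Let $\xi\ne0$ be a real smooth function of the azimuth $\theta'\in S^{N-2}$, supported in the interior of a small closed cap $\Gamma$. Let $F_*\ge0$ be smooth on $\mathbb S$ and vanish exactly on $Z=\{1\le\vartheta\le2,\ \theta'\in\Gamma\}$. Put
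$$\tilde F=F\ \text{ on }Z,\qquad\tilde F=F_*+F\,\chi(F/F_*)\ \text{ off }Z.$$
Near a point outside $Z$, only finitely many bumps of $F$ contribute. Near a point of $Z$ where $F>0$, we have $\tilde F=F_*+F$. So $\tilde F$ is continuous, and smooth on $\{\tilde F>0\}=Z^c\cup\{F>0\}$. This set is connected, because $Z^c$ is connected and each point of $Z\cap\{F>0\}$ is joined to it along a sphere of latitude.

In the medium defined by $\tilde F$, the functions $\xi v_n$ are outgoing, and
$$\mathcal L_{k^{(n)}}(\xi v_n)=\xi\,\mathcal L_{k^{(n)}}v_n+r^{-2}(\Delta_{\mathbb S}\xi)\,v_n.$$
The $v_n$ are uniformly bounded in the sense of Theorem 1(a). By (25), the right side therefore converges in $\mathcal B$ along even $n$ and along odd $n$. The same contradiction now applies to $\xi\Psi$. ∎
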